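\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mN}{\mathbf{N}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mU}{\mathbf{U}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\cA}{\mathcal{A}}

\title{Unfolding Matrix Formulas:\\ A Simpler Reduction to Matrix Inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many data structures for changing matrices follow from one theorem of van den
Brand: the value of any formula built from matrix sums, differences, products
and inverses is a submatrix of $\mN^{-1}$, for a small matrix $\mN$ that has
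the inputs as blocks. The known proofs assemble $\mN$ from the leaves of the
formula upwards and invert a block matrix at every step.

We prove the same theorem, with the same bounds, without any formula for the
inverse of a block matrix. We start from the equation $y=fx$ and unfold $f$
from the root. For a sum or product we name the intermediate vectors, and for
an inversion we exchange the two vectors in the equation. The coefficient
matrix of the resulting linear system is $\mN$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Iterative algorithms often need the value of one matrix expression again and
again, while its inputs change only slightly. Examples are the tableau of the
simplex method and the projection matrix of an interior point method.
Van den Brand \cite{Bra21} showed that a single data structure problem covers
all such expressions. This problem is \emph{dynamic matrix inverse}
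\cite{San04,BNS19}, where the expression is just $\mM^{-1}$.

\begin{theorem}[\cite{Bra21}; informal version of Theorems~\ref{thm:main}
and~\ref{thm:reduction}]
\label{thm:informal}
For every matrix formula $f$ there is a matrix $\mN$, with the inputs of $f$
among its blocks, whose inverse contains the value of $f$. Hence a dynamic
matrix inverse algorithm can maintain $f$ while the inputs change.
\end{theorem}

We give a short proof of this result. It simplifies the earlier proofs in
three ways.
\begin{enumerate}[label=\Roman*,nosep]
\item There are no block matrix identities to check, and no Schur complement.
We only use that a square linear system with a unique solution has an
invertible coefficient matrix.
\item Inversion becomes the easiest operation. We replace $t=g^{-1}s$ by
$s=gt$, which does not even enlarge the matrix.
\item Subformulas get no matrices or index sets of their own. There is one
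linear system, and its solution and the position of the output are known from
the first line.
\end{enumerate}

\paragraph{Previous Proofs}
The proof in \cite{Bra21} is an induction over the formula with four gadgets,
for leaves, sums, products and inverses. It uses the Schur complement formula
for two of them, and inverts a matrix of $4\times4$ blocks for sums. The same
construction underlies the bit complexity analysis in \cite{ABGZ24}.

Closely related statements are older and go by the names \emph{linearization}
and \emph{realization}; see Cohn \cite{Coh06}, Hrube\v{s} and Wigderson
\cite{HW15}, and Helton, Mai and Speicher \cite{HMS18}. The simplest earlier
proof we know for rectangular matrices is that of
\cite[Theorem 4.12]{HMS18}, as presented in \cite[Section 2.2]{CMM+21}.
It writes each subformula as $\mU\mQ^{-1}\mW$ with constant $\mU$ and $\mW$,
which makes sums easy. It still inverts four block matrices, the last of them
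by a Schur complement, and one more bordering step is needed to turn
$\mU\mQ^{-1}\mW$ into a submatrix of an inverse. Points I--III apply to this
proof as well.

\paragraph{Origin of the Ideas}
Each of our rewriting rules is familiar. Viewing a rational expression as part
of the solution of a linear system is central to Cohn's theory \cite{Coh06}.
Naming intermediate values is the idea behind Tseitin's encoding of boolean
formulas \cite{Tse68}, and our rule for products is Higman's trick
\cite{Hig40} (see also \cite[Appendix A.1]{GGOW15}) written in terms of
equations. For a chain of products it gives a bidiagonal system of the kind
used in \cite[Theorem C.1]{BNS19}; a version in which single factors may be
inverted appears in \cite[Section 5]{Ram26}. Inverting a linear map by
exchanging its input and output is standard for linear relations and signal
flow graphs \cite{Zan18}. Our contribution is the observation that these rules,
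applied from the root downwards, already prove Theorem~\ref{thm:informal} with
all of its bounds.

\section{Preliminaries}
\label{sec:prelim}

We use the model of \cite{Bra21}.

\paragraph{Notation}
Throughout, $\F$ is an arbitrary field and $[n]=\{1,\dots,n\}$. The submatrix
of $\mM$ on rows $I$ and columns $J$ is $\mM_{I,J}$. Identity matrices are
denoted by $\mI$.

\paragraph{Matrix formulas}
A \emph{$p$-input matrix formula} $f$ is a rooted tree with node set $V$. Each
leaf $v$ carries a label $\mM_v$, which is either a constant matrix over $\F$
or one of the input symbols $\mM_1,\dots,\mM_p$. Each symbol labels exactly one
leaf, so a matrix that is used twice counts as two inputs. The other nodes are
\emph{gates}. We write $f_v$ for the subformula rooted at $v$ and
$n_v\times m_v$ for its dimensions. Thus $f_v=\mM_v$ at a leaf, and at a gate
$f_v$ is one of
\[
  f_u\pm f_w,\qquad f_uf_w,\qquad f_w^{-1},
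\]
where $u,w$ are the children of $v$ (only $w$ for an inversion) and the
dimensions fit the operation. The formula is \emph{executable} on matrices
$\mA_1,\dots,\mA_p$ if every inversion gate receives an invertible matrix when
these are substituted for the symbols.

\paragraph{Symbolic block matrices}
In a \emph{symbolic block matrix} $\mN$, every block is a constant matrix or a
symbol, and no symbol occurs twice. Substituting $\mA_i$ for each symbol
$\mM_i$ gives a matrix $\mN(\mA_1,\dots,\mA_p)$ over $\F$.

\section{Unfolding Formulas into Linear Systems}
\label{sec:matrix}

This section proves the algebraic part of Theorem~\ref{thm:informal}.

\begin{theorem}[{\cite[Theorem 3.1]{Bra21}}]
\label{thm:main}
Let $f$ be a $p$-input matrix formula over $\F$ and let
$n:=\sum_{v\in V}(n_v+m_v)$. In $O(n^2)$ time one can construct a square
symbolic block matrix $\mN$ with at most $n$ rows, and sets $I,J\subseteq[n]$,
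with the following property. Whenever $f$ is executable on
$\mA_1,\dots,\mA_p$, the matrix $\mN(\mA_1,\dots,\mA_p)$ is invertible and
\[
  \bigl(\mN(\mA_1,\dots,\mA_p)^{-1}\bigr)_{I,J}=f(\mA_1,\dots,\mA_p).
\]
\end{theorem}

As an example, take $f=(\mA+\mB\mC)^{-1}$ and the equations $x=b$, $y=fx$.
The second one says $x=\mA y+\mB\mC y$. After naming $z_1=\mA y$, $z_2=\mB z_3$
and $z_3=\mC y$, the system reads
\[
\begin{bmatrix}
 \mI & 0   & 0    & 0    & 0\\
-\mI & 0   & \mI  & \mI  & 0\\
 0   & \mA & -\mI & 0    & 0\\
 0   & 0   & 0    & -\mI & \mB\\
 0   & \mC & 0    & 0    & -\mI
\end{bmatrix}
\begin{bmatrix}x\\y\\z_1\\z_2\\z_3\end{bmatrix}
=
\begin{bmatrix}b\\0\\0\\0\\0\end{bmatrix}.
\]
We know without solving it that the solution is unique and has $y=fb$. So the
matrix is invertible, and block $(2,1)$ of its inverse is $f$. The general
proof is the same.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
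Let $r$ be the root. For a right-hand side $b\in\F^{m_r}$, start with the
system
\[
  x=b,\qquad y=f_r\,x
\]
in the unknown vectors $x\in\F^{m_r}$ and $y\in\F^{n_r}$.

\paragraph{Construction}
While there is an equation $t=f_v\,s$ in which $v$ is a gate, replace it by the
matching rule:
\begin{alignat}{2}
t&=(f_u\pm f_w)\,s &\qquad\longrightarrow\qquad
  &t=z_u\pm z_w,\quad z_u=f_u\,s,\quad z_w=f_w\,s, \label{eq:sum}\\
t&=f_uf_w\,s &\qquad\longrightarrow\qquad
  &t=f_u\,z_w,\quad z_w=f_w\,s, \label{eq:prod}\\
t&=f_w^{-1}\,s &\qquad\longrightarrow\qquad
  &s=f_w\,t. \label{eq:inv}
\end{alignat}
Here $z_u\in\F^{n_u}$ and $z_w\in\F^{n_w}$ are new unknowns. Each step trades a
gate for its children. So after one step per gate only the leaves remain, and
each leaf $v$ occurs in exactly one equation $\mM_v s-t=0$, where $s$ and $t$
are distinct unknowns. Stack all unknowns into one vector $\xi=(x,y,\dots)$ and
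write the final system, with $x=b$ first, as
\[
  \mN\xi=\begin{bmatrix}b\\0\end{bmatrix}.
\]
Each leaf $v$ contributes one block $\mM_v$ and all other blocks are $0$ or
$\pm\mI$, so $\mN$ is a symbolic block matrix.

\paragraph{Size and construction time}
The initial system is square. It stays square, because every new unknown comes
with one new equation of the same length, and $f_w$ in \eqref{eq:inv} is
square. Besides $x$ and $y$ there is at most one unknown $z_v$ for each node
$v\ne r$, so $\mN$ has at most $m_r+\sum_{v\in V}n_v\le n$ rows. The rewriting
takes $O(|V|)=O(n)$ time, and writing down $\mN$ takes $O(n^2)$ time.

\paragraph{Correctness}
Substitute inputs on which $f$ is executable. For every $b$, the initial system
has exactly one solution, and in this solution $y=fb$. Every step preserves
this property. Indeed, in \eqref{eq:sum} and \eqref{eq:prod} the new unknowns
are determined by $s$, and substituting their values gives back the old
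equation. In \eqref{eq:inv} the two equations are equivalent because $f_w$ is
invertible.

Taking $b=0$ shows that the square matrix $\mN$ has trivial kernel, so it is
invertible. Let $J=[m_r]$ be the positions of $b$ in the right-hand side, and
let $I=\{m_r+1,\dots,m_r+n_r\}$ be the positions of $y$ in $\xi$. Then
$(\mN^{-1})_{I,J}\,b=y=fb$ for every $b$, and hence $(\mN^{-1})_{I,J}=f$.
\end{proof}

\section{Application to Dynamic Matrix Formula}
\label{sec:applications}

It remains to derive the data structure part of Theorem~\ref{thm:informal}.
This step is the same as in \cite{Bra21}, and we include it for completeness.

\begin{theorem}[{\cite[Theorem 4.1]{Bra21}}]
\label{thm:reduction}
Let $f$ and $n$ be as in Theorem~\ref{thm:main}. Let $\cA$ be a data structure
that receives updates to a matrix in $\F^{n\times n}$, which stays invertible,
and answers queries about its inverse. Then there is a data structure that
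receives updates to the inputs of $f$, on which $f$ stays executable, and
answers queries about the value of $f$. It supports each kind of update and
query (entry, row or column) that $\cA$ supports, and has the same asymptotic
preprocessing, update and query complexities.
\end{theorem}

\begin{proof}
Take $\mN,I,J$ from Theorem~\ref{thm:main}, substitute the initial inputs, and
pad $\mN$ to size $n\times n$ with an identity block on the diagonal.
Initialize $\cA$ on this matrix. The extra $O(n^2)$ time is proportional to the
size of the input of $\cA$.

Every input of $f$ is a single block of $\mN$. An update to one of its entries,
rows or columns is therefore one update of the same kind to $\mN$, and $\mN$
stays invertible because $f$ stays executable. Likewise, an entry, row or
column of $f=(\mN^{-1})_{I,J}$ is read off from one query of the same kind to
$\cA$.
\end{proof}

Choosing $\cA$ from \cite{San04,BNS19} now gives the data structures of
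\cite[Corollary 4.2]{Bra21}, with unchanged bounds.

\end{document}
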